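\documentclass[aps,onecolumn,showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\title{Twinlike models that share the general cosmological solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twinlike models known in cosmology share one selected solution. We ask for
models that share all solutions, and we solve this problem within Horndeski
theory, starting from a standard, tachyonic or any other stable k-essence field.
In flat geometry we find all such twins. They form an infinite-dimensional
family, which includes a closed-form twin for every positive potential. In curved
geometry we construct twins that share one-parameter families of solutions, and
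we prove that this dimension is maximal: a model that shares an open set of
curved solutions is the original theory, up to normalization.
\end{abstract}

\pacs{98.80.Cq, 04.50.Kd}

\maketitle

\section{Introduction}

Kinks, vortices and monopoles are among the best studied solutions of nonlinear
field theories \cite{book}, but they do not identify the theory that supports
them. Two different Lagrange densities may have the same defect with the same
energy density \cite{altw,bdglm,aq1}, and even the same fluctuation spectrum
\cite{bm,aq2}. Such models are called twinlike.

Bazeia and Dantas \cite{bd} carried this idea to Friedmann-Robertson-Walker (FRW)
cosmology. Using the first-order formalism $H=W(\phi)$ of Ref.~\cite{first}, they
found a tachyonic twin of the standard scalar field in flat geometry, and argued
that curvature prevents the construction. Zhong, Fu and Liu \cite{zfl} then
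obtained twins for any curvature and any number of fields, and Dantas and
Rodrigues \cite{dr} treated parametrized dark energy. In all these works the twin
is built around one solution, and the agreement is lost when the initial
conditions change. Designer Horndeski models \cite{bv,acn} similarly reproduce a
prescribed expansion history. If field equations of higher order are allowed, one
can instead add operators that vanish on homogeneous backgrounds; see
Ref.~\cite{gpn}.

Here we keep the field equations of second order, and we determine how many
solutions two distinct models can share. In flat geometry they can share all of
them, and we classify the models that do so. In curved geometry they can share a
one-parameter family, but never an open part of the two-parameter general
solution. The first two statements extend the single-field twins of
Refs.~\cite{bd,zfl} from one solution to a continuum. The last one shows in which
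sense curvature does obstruct twins.

In Sec.~\ref{sec2} we extend the first-order formalism and classify the flat
twins. In Sec.~\ref{sec3} we work out a twin in closed form. Curved geometry is
treated in Sec.~\ref{sec4}, and Sec.~\ref{sec5} contains our conclusions.

\section{Twinlike models}
\label{sec2}

We use $4\pi G=1$ and signature $(-+++)$, and write $\phi_\mu=\nabla_\mu\phi$,
$\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\phi_\mu\phi^\mu/2$. The general
action for the metric and one scalar with second-order field equations is
$S=\int d^4x\sqrt{-g}\,{\cal L}$, with \cite{horn,kyy}
\begin{align}
{\cal L}={}&G_2-G_3\Box\phi+G_4R
+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]\nonumber\\
&+G_5G^{\mu\nu}\phi_{\mu\nu}
-\frac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}
+2\phi_{\mu\nu}\phi^{\nu\lambda}\phi_\lambda{}^\mu\right].
\label{horn}
\end{align}
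The $G_i(\phi,X)$ are smooth. Variables used as subscripts denote partial
derivatives, and a prime is the derivative of a function of $\phi$ alone. For the
metric
\be
ds^2=-dt^2+a^2(t)\left(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right),\qquad k=0,\pm1,
\ee
we define
\be
H=\frac{\dot a}{a},\qquad\kappa=\frac{k}{a^2},\qquad v=\dot\phi,\qquad
D=v\,\partial_v=2X\partial_X .
\ee
Unless stated otherwise, $(\phi,v)$ lies in an open rectangle ${\cal R}$ of the
half-plane $v>0$, which may be the whole half-plane. Solutions with $v<0$ follow
by time reversal.

\subsection{Standard and tachyonic cases}

The model whose twins we seek, called the reference model, is
\be
{\cal L}_{\rm ref}=\frac14R+p(\phi,X).
\ee
Its pressure is $p$ and its energy density is $\rho=(D-1)p$. We assume the usual
stability conditions
\be
p_X>0,\qquad\rho_X>0.
\label{stable}
\ee
They hold for the standard field, $p=X-V(\phi)$, and for the tachyonic field,
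$p=-U(\phi)\sqrt{1-2X}+f(\phi)$ with $U>0$. The equations of motion are
\be
H^2+\kappa=\frac23\rho,\qquad\dot H+H^2=-\frac13(\rho+3p),\qquad
\dot v=vw,\quad w\equiv-\frac{\rho_\phi+3Hp_v}{\rho_v}.
\label{ref}
\ee

A model \eqref{horn} is a \emph{twin} on a set of solutions of \eqref{ref} if
every pair $a(t),\phi(t)$ in that set solves its field equations. We define its
energy-momentum tensor from ${\cal L}-R/4$. Then $G_{\mu\nu}=2T_{\mu\nu}$ in both
models, so the energy density, the pressure and the acceleration parameter agree
on every shared solution. A twin is \emph{complete}, for a given $k$, if it
admits all the reference solutions with that $k$. It is \emph{trivial} if
${\cal L}$ is a constant multiple of ${\cal L}_{\rm ref}$ plus a divergence.

The single-field twins of Refs.~\cite{bd,zfl,dr} have the form
$R/4+\tilde p(\phi,X)$. Equality of pressures requires $\tilde p=p$ at each point
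$(\phi,X)$ visited by a shared solution. If these points fill a region, the two
models coincide there. To share more solutions we must therefore use the other
terms in \eqref{horn}.

\subsection{General case}

On FRW configurations the action reduces to $\int dt\,a^3\ell$, where $\ell$ is a
polynomial in $H$ and $\kappa$, a fact exploited in Ref.~\cite{fab}. We write
\be
\ell=\ell_0+\ell_1H+\ell_2H^2+\ell_3H^3+\kappa(m_0+m_1H),
\ee
with coefficients that depend on $(\phi,v)$ and are defined by
\begin{subequations}\label{dict}
\begin{align}
m_{1v}&=3v^2G_{5X},\\
m_0&=6G_4-6XG_{5\phi}+v\,m_{1\phi},\\
\ell_{1v}&=6\left(XG_{3X}-G_{4\phi}-2XG_{4\phi X}\right),\label{dictc}\\
\ell_0&=G_2-2XG_{3\phi}+4XG_{4\phi\phi}+\tfrac13v\,\ell_{1\phi},
\end{align}
\end{subequations}
and
\be
\ell_2=(D-1)m_0,\qquad\ell_3=\tfrac13Dm_1 .
\label{link}
\ee
Explicitly, $\ell_2=-6(G_4-2XG_{4X}+XG_{5\phi})$ and $\ell_3=v^3G_{5X}$. The FRW
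equations of \eqref{horn} for any $k$ are given in Eqs.~(8)--(14) of
Ref.~\cite{ak}. In the present notation they read $\cE=\cP=0$, where
\begin{align}
\cE&=(D-1)\ell_0+HD\ell_1+H^2(D+1)\ell_2+H^3(D+2)\ell_3
+\kappa(\ell_2+3H\ell_3),\label{E}\\
\cP&=\ell_0-\ell_2H^2-2\ell_3H^3
-\frac13\frac{d}{dt}\left(\ell_1+2\ell_2H+3\ell_3H^2\right)
+\frac{\kappa}{3}(m_0-\dot m_1).\label{P}
\end{align}
For $v\neq0$ the scalar field equation follows from these by the Bianchi
identity. The reference model has $\ell_0=p$, $m_0=-\ell_2=3/2$ and
$\ell_1=\ell_3=m_1=0$.

Any four functions $\ell_0,\ell_1,m_0,m_1$ on ${\cal R}$ come from a covariant
model, since Eqs.~\eqref{dict} can be solved in turn for $G_5,G_4,G_3,G_2$. A
given model fixes these functions up to the shift
\be
(\ell_0,\ell_1,m_0,m_1)\to(\ell_0,\ell_1,m_0,m_1)
+\left(\tfrac13v\alpha',\,\alpha,\,v\beta',\,\beta\right),
\label{shift}
\ee
with arbitrary $\alpha(\phi)$ and $\beta(\phi)$, which leaves $\cE$ and $\cP$
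unchanged. If the four functions vanish, Eqs.~\eqref{dict} give
$G_5=\gamma(\phi)$, $G_4=X\gamma'$, $G_3=3X\gamma''+\nu(\phi)$ and
$G_2=2X^2\gamma'''+2X\nu'$. In that case
\be
{\cal L}=\nabla_\mu\left[\gamma\,G^{\mu\nu}\phi_\nu
+\gamma'\left(\phi^\mu\Box\phi-\phi^{\mu\nu}\phi_\nu\right)
-(X\gamma''+\nu)\phi^\mu\right].
\label{div}
\ee
Thus the four functions determine the covariant theory up to a divergence.

\subsection{First-order formalism}
\label{flat}

Let $k=0$ and $\rho>0$. In place of the relation $H=W(\phi)$, which selects one
solution, we use
\be
H=W(\phi,v),\qquad W=\pm h,\qquad h=\sqrt{2\rho/3},
\ee
which holds for all of them. The two signs describe the expanding and the
contracting branch. On each branch, the time derivative along the reference
solutions is $\Gamma=v(\partial_\phi+w\,\partial_v)$, with $H=W$ in $w$.

We introduce the functions of $(\phi,v)$
\be
\Lambda=\ell\,\big|_{H=W},\qquad\Pi=\ell_H\big|_{H=W}.
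\ee
For $\kappa=0$, Eqs.~\eqref{E} and \eqref{P} are $\cE=v\ell_v+H\ell_H-\ell$ and
$\cP=\ell-H\ell_H-\frac13d\ell_H/dt$. On the reference solutions they become
\be
\cE=(D-1)\Lambda-\Pi\,(D-1)W,\qquad\cP=\Lambda-W\Pi-\tfrac13\Gamma\Pi .
\ee
So $\cP=0$ means
\be
\Lambda=W\Pi+\tfrac13\Gamma\Pi .
\label{Lam}
\ee
With this choice, and with $\mu=\Pi_v$, we get
\be
\cE=WD\Pi+\frac13(D-1)\Gamma\Pi
=\frac{v^2}{3}\left[\mu_\phi+(w\mu)_v+\frac{3W}{v}\,\mu\right].
\label{transport}
\ee
Hence $\cE=0$ is a linear first-order equation for $\mu$. The reference model
itself, for which $\Pi=-3W$, supplies the solution $\mu=-3W_v=-\rho_v/W$, which
vanishes nowhere. Dividing by it, we find the general solution
\be
\Pi_v=-3\,I\,W_v,\qquad\Gamma I=0 .
\label{Pi}
\ee
Here $I(\phi,v)$ is any first integral of the reference motion on that branch.
This step is the classical argument that the ratio of two Jacobi multipliers is
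conserved, familiar from equivalent Lagrangians in mechanics \cite{cs}. A related
inverse problem, for mechanical Lagrangians on the $(\phi,\dot\phi)$ plane, was
studied in Ref.~\cite{rc}.

It remains to join the two branches. A cubic polynomial is fixed by its values
$\Lambda_\pm$ and slopes $\Pi_\pm$ at $H=\pm h$, and these four data are
unconstrained:
\be
\begin{aligned}
\ell_2&=\frac{\Pi_+-\Pi_-}{4h},&
\ell_0&=\frac{\Lambda_++\Lambda_-}{2}-h^2\ell_2,\\
\ell_3&=\frac{\Pi_++\Pi_-}{4h^2}-\frac{\Lambda_+-\Lambda_-}{4h^3},\qquad&
\ell_1&=\frac{\Pi_++\Pi_-}{2}-3h^2\ell_3 .
\end{aligned}
\label{herm}
\ee
Integration of \eqref{Pi} leaves the freedom
$\Pi_\pm\to\Pi_\pm+\alpha(\phi)\pm b(\phi)$. Integration of \eqref{link} leaves
$m_1\to m_1+\beta(\phi)$ and $m_0\to m_0+c(\phi)v$. The shift \eqref{shift}
removes $\alpha$ and $\beta$. We have proved:

\medskip\noindent{\bf Result 1.} {\it The complete flat twins on ${\cal R}$ are
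exactly the models given by Eqs.~\eqref{Lam}, \eqref{Pi} and \eqref{herm}. Up to
divergences, they are labeled by two arbitrary first integrals $I_\pm$, one for
each branch, and two arbitrary functions $b(\phi)$ and $c(\phi)$.}
\medskip

The trivial twins form a single line in this infinite-dimensional space. The
function $c$ drops out of the flat equations, whereas $I_\pm$ and $b$ change the
equations and keep the solutions. For an arbitrary $\phi(t)$ with $H=W$ one has
\be
\cP=I\,W_v\,(\dot v-vw),
\ee
so where $I\neq0$ the twin has no other solutions on these two branches. Since
$\cE$ is cubic in $H$, it may have an additional branch.

Perturbations can tell the twins apart. The quadratic actions for tensor and
scalar modes have kinetic coefficients $\cG_T,\cG_S$ and gradient coefficients
$\cF_T,\cF_S$, which in our notation are \cite{kyy}
\be
\cG_T=-\frac{\ell_{HH}}{6},\qquad\cF_T=\frac{m_0-\dot m_1}{3},\qquad
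\cG_S=\frac{\Sigma\,\cG_T^2}{\Theta^2}+3\cG_T,\qquad
\cF_S=\frac1a\frac{d}{dt}\left(\frac{a\,\cG_T^2}{\Theta}\right)-\cF_T,
\label{pert}
\ee
with $\Theta=-\cE_H/6$ and $\Sigma=(D\cE+H\cE_H)/2$. Ghosts and gradient
instabilities are absent if all four are positive. The squared speeds are
$c_T^2=\cF_T/\cG_T$ and $c_S^2=\cF_S/\cG_S$.

On the expanding branch, let $\sigma=1-Dh/h$. We have
$\cE_H=D\ell_H+H\ell_{HH}=D\Pi+\sigma h\,\ell_{HH}$. Also $D\cE=-\cE_HDh$,
because $\cE$ vanishes on the whole branch. Therefore
\be
\Theta=h\left[\sigma\,\cG_T+\tfrac12(1-\sigma)I\right],\qquad
\Sigma=-3\sigma h\,\Theta,\qquad
\cG_S=\frac{3(1-\sigma)\,h\,I\,\cG_T}{2\Theta}.
\label{pert2}
\ee

\subsection{Turning points}
\label{turn}

The functions $G_i$ obtained above may be singular at $X=0$. We now find the
twins that remain smooth when $\dot\phi$ changes sign. We take the standard model
on the strip $\phi\in J$, $v\in\mathbb R$, where $J$ is an open interval on which
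$V>0$ and $V'\neq0$. Then
\be
h^2=\tfrac13(v^2+2V),\qquad\Gamma=v\,\partial_\phi-(3hv+V')\,\partial_v
\ee
on the expanding branch. In this subsection $h_0$, $I_0$ and $\Pi_0$ denote
values at $v=0$.

We call a model \emph{regular} if it is the sum of \eqref{horn}, with the $G_i$
smooth on $X\geq0$, and a Gauss-Bonnet term
$\xi(\phi)(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\lambda\tau}R^{\mu\nu\lambda\tau})$.
This term is smooth, although its form \eqref{horn} contains $\ln X$ \cite{kyy}.
It contributes only $m_1=3\ell_3=-24\xi'v$. The continuation of the $G_i$ to
$X<0$ plays no role.

A model is regular if and only if its coefficients can be chosen smooth on the
strip, with $\ell_0,m_0$ even in $v$, with $\ell_1,m_1$ odd, and with
\be
\ell_{1v}=\ell_{2\phi}\qquad\text{at }v=0 .
\label{reg}
\ee
Necessity follows by integrating \eqref{dict} from $v=0$. For sufficiency, choose
$\xi$ to account for $m_{1v}(\phi,0)$ and solve \eqref{dict} for the remainder. A
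smooth even function of $v$ is a smooth function of $X$ \cite{whitney}, and
\eqref{reg} is the condition that allows the division by $X$ in \eqref{dictc}.

By time reversal it is enough to impose $\cE=\cP=0$ on the expanding branch, for
all real $v$. The scalar equation then holds at $v=0$ by continuity. The parities
give $\Lambda_-(v)=\Lambda_+(-v)$ and $\Pi_-(v)=-\Pi_+(-v)$. With $\Pi=\Pi_+$,
Eqs.~\eqref{Lam} and \eqref{herm} yield
\be
\ell_2=\frac{\Pi^{\rm even}}{2h},\qquad
\ell_3=-\frac{(\Gamma\Pi)^{\rm odd}}{6h^3},\qquad
\ell_1=\Pi^{\rm odd}-3h^2\ell_3 .
\ee
At $v=0$, the first form of \eqref{transport} gives $V'\Pi_v=0$. Hence
$I=-h\Pi_v/v$ is smooth on the whole strip. Using $V'=3h_0h_0'$ we find
$\Gamma\Pi=v(\Pi_0'+3h_0'I_0)+O(v^2)$, so \eqref{reg} becomes
\be
\frac{\Pi_0'+3h_0'I_0}{2h_0}=\left(\frac{\Pi_0}{2h_0}\right)'.
\ee
Since $h_0'\neq0$, this says that $\Pi_0=-3h_0I_0$. Therefore
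\be
\Pi=-3h_0I_0-\int_0^v\frac{I(\phi,\bar v)}{h(\phi,\bar v)}\,\bar v\,d\bar v,
\qquad\xi'=-\frac{3I_0'}{32V}.
\label{regtwin}
\ee
Conversely, for any smooth first integral $I$, Eqs.~\eqref{regtwin}, \eqref{Lam}
and \eqref{herm} give smooth $\ell_n$ that have the right parities and obey
\eqref{reg}. Equations \eqref{link} then have unique smooth solutions with the
right parities,
\be
m_0=-\ell_2(\phi,0)
+v\int_0^v\frac{\ell_2(\phi,\bar v)-\ell_2(\phi,0)}{\bar v^2}\,d\bar v,\qquad
m_1=3\int_0^v\frac{\ell_3(\phi,\bar v)}{\bar v}\,d\bar v .
\ee
A constant $I$ gives $I{\cal L}_{\rm ref}$.

We next show that nonconstant smooth first integrals exist. At $v=0$ the
acceleration $\dot v=-V'$ has a fixed sign, so an orbit in the strip crosses this
line at most once, and transversally. The turning point $\phi_*$ is thus a smooth
first integral on the open set of orbits that have one. Take a smooth function
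$\chi\not\equiv0$ with compact support in $J$, and a constant $\tau$. Set
\be
I=1+\tau\chi(\phi_*)
\label{bump}
\ee
on these orbits, and $I=1$ on the others.

This function is smooth provided that the set where
$\phi_*\in{\rm supp}\,\chi$ is closed in the strip. Consider a convergent
sequence of its points, and the arcs that join them to their turning points.
Along these arcs $\phi$ is monotonic and stays in a compact part of $J$. The
inequality $|dh/d\phi|=|v|\leq\sqrt3\,h$ bounds $h$ and $v$ uniformly. The
identity $\int V'dt=-\Delta v-3\int h\,d\phi$ then bounds the durations. A
subsequence of the arcs therefore converges to an arc that joins the limit point
to a turning point in ${\rm supp}\,\chi$, as required.

Finally we check stability, which needs care because $\cG_S$ vanishes at $v=0$
already in the standard model. From \eqref{regtwin}, $\Pi=-3hI_0+O(v^3)$. Thus
$\ell_2=-\frac32I_0+O(v^4)$ and $\ell_3=jv+O(v^3)$, where $j=I_0'/(2h_0^2)$. With
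$1-\sigma=v^2/(3h^2)$, we obtain
\be
\cG_T=\frac{I_0}{2}-hjv+O(v^3),\qquad
\cF_T=\frac{I_0}{2}-\frac{d(jv)}{dt}+O(v^2),\qquad
\Theta=h\,\cG_T+O(v^3).
\ee
Since $\dot h=-v^2$, Eq.~\eqref{pert} gives
$\cF_S=v\,[I_0'/(2h)-hj]+O(v^2)=O(v^2)$. So $\cF_S/v^2$ and $\cG_S/v^2$ are
smooth in $(\phi,v,\tau)$ wherever $\Theta\neq0$. At $\tau=0$ both equal
$1/(2h^2)$, while $\cG_T=\cF_T=1/2$ and $\Theta=h/2$. Positivity then persists on
compact sets for small $\tau$, and we conclude:

\medskip\noindent{\bf Result 2.} {\it Let $V>0$ and $V'\neq0$ on $J$. Up to
divergences, the regular complete flat twins of the standard model are in
one-to-one correspondence, through \eqref{regtwin}, with the smooth first
integrals $I$ on $J\times\mathbb R$. They form an infinite-dimensional space, and
are trivial only for constant $I$. On any compact part of the strip, the twins
\eqref{bump} with small enough $\tau$ have no ghost or gradient instability.}

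\section{Example}
\label{sec3}

One twin can be written down without solving any equation of motion. In Result~1
we take $I_\pm=1$ and $\Pi_\pm=\mp3(h+\lambda)$, with $\lambda$ constant. Since
$\Gamma W=-(\rho+p)$, we get $\ell_1=\ell_3=0$ and
\be
\ell_0=p-\frac32\lambda h,\qquad\ell_2=-\frac32(1+y),\qquad y=\frac{\lambda}{h}.
\ee
Equations \eqref{E} and \eqref{P} become
\be
\cE=\frac32(h^2-H^2)(1+\sigma y),\qquad
\cP=p+\frac32H^2+\dot H+\frac32y\,(H^2-h^2)
+\lambda\frac{d}{dt}\left(\frac Hh\right).
\label{check}
\ee
The terms with $\lambda$ disappear for $H=\pm h$, which confirms directly that
this is a complete flat twin of any reference model.

For the standard model with any potential $V>0$, we have
$h=\sqrt{2(X+V)/3}$ and $\sigma=V/(X+V)$. Solving \eqref{link} and \eqref{dict}
for $X>0$ gives $G_5=0$ and
\be
G_4=\frac14+\frac{3\lambda h}{8V},\qquad G_3=2G_{4\phi}+Y_\phi,\qquad
G_2=X-V-\frac32\lambda h+2XY_{\phi\phi},
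\label{closed}
\ee
where
\be
Y=\frac{3\lambda}{4V}\left(h-\sqrt{\frac{2V}{3}}\;
{\rm arcsinh}\sqrt{\frac VX}\,\right)
\ee
obeys $XY_X=G_4-1/4$. For $\lambda>0$ the factor $1+\sigma y$ in \eqref{check} is
positive, so there is no additional branch. The model \eqref{closed} and the
standard model then have \emph{identical sets} of flat FRW solutions with $X>0$.

Their perturbations differ. Let $\epsilon=-\dot H/H^2=3(1-\sigma)$ and
$\eta=\dot\epsilon/(H\epsilon)$. Equations \eqref{pert} and \eqref{pert2} give
\be
\cG_T=\frac{1+y}{2},\qquad\cF_T=\frac{1+y/\sigma}{2},\qquad
\Theta=\frac h2(1+\sigma y),\qquad
\cG_S=\frac{\epsilon\,(1+y)}{2(1+\sigma y)} .
\ee
Using $\dot y=\epsilon Hy$ and $\dot\sigma=-\epsilon\eta H/3$, we also find
\be
c_S^2=2y+\frac{1+y}{1+\sigma y}\left(1+\frac{y\eta}{3}\right)
-\frac{y\,\epsilon}{9\sigma(1+y)} .
\label{cs}
\ee
In slow roll $c_T^2\simeq1$ and $c_S^2\simeq1+2y$, so the scalar mode is
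superluminal for $y>0$ and subluminal for $-1/2<y<0$.

Consider the solution $H=A\cosh(B\phi)$, $A>0$, used in Ref.~\cite{bd}. It has
$\epsilon=B^2\tanh^2(B\phi)$ and $\eta=-2B^2{\rm sech}^2(B\phi)$. Take
$\lambda>0$ and $B^2\leq18/7$, so that $V>0$. Since
$1\leq(1+y)/(1+\sigma y)\leq1/\sigma$, Eq.~\eqref{cs} gives
\be
c_S^2\geq1+\frac{y}{9\sigma}\,(18\sigma+3\eta-\epsilon)
\geq1+\frac{y}{9\sigma}\,(18-7B^2)\geq1 .
\ee
All four coefficients in \eqref{pert} are thus positive along the entire
solution, for every $\lambda>0$.

This stability does not extend to all solutions. At a turning point with
$V'\neq0$, the function $G_3$ in \eqref{closed} is logarithmically singular, and
$\eta$ diverges with opposite signs on the two sides. To cross such points one
should use the twins of Result~2.

\section{Presence of curvature}
\label{sec4}

A reference solution is fixed by the data $(\phi,v,H)$, which determine
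$\kappa=2\rho/3-H^2$. Up to time translations, the solutions with $k=1$, or with
$k=-1$, thus depend on two parameters. The flat ones, up to rescalings of $a$,
depend on one. We first show that one-parameter families can still be shared.

Let $a(\phi,s)$ and $v(\phi,s)>0$ be a smooth family of reference solutions, for
any $k$, defined on a rectangle in $(\phi,s)$ and with $v_s\neq0$. Such a family
exists near every point of a curved solution with $v>0$: one varies $v$ at fixed
$\phi$ and $H$, and adjusts $a$ through \eqref{ref}. We use $(\phi,s)$ as
coordinates on the region of the $(\phi,X)$ plane that the family covers, and
write $\partial$ for the $\phi$ derivative at fixed $s$. Consider the minimally
coupled model, of the kinetic braiding type \cite{kgb},
\be
{\cal L}={\cal L}_{\rm ref}+K(\phi,X)-Q(\phi,X)\Box\phi .
\label{kgb}
\ee
On the family, the new terms change the pressure and the energy density by
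\be
\delta p=K-v^2\,\partial Q,\qquad
\delta\rho=(D-1)K+3Hv^2Q_v-v^2Q_\phi .
\ee
The first vanishes if and only if $K=v^2\partial Q$. We insert this in the
second, and use $\partial Q=Q_\phi+Q_v\,\partial v$, $H=v\,\partial a/a$ and
$\partial_v=v_s^{-1}\partial_s$. This gives
\be
\delta\rho=v^2\left[Q_v\,\partial v+v\,(\partial Q)_v+3HQ_v\right]
=\frac{v^2}{a^3v_s}\,\partial\!\left(a^3v\,Q_s\right),
\ee
which can be integrated at once.

\medskip\noindent{\bf Result 3.} {\it For any $k$, the model \eqref{kgb} is a
twin on the whole family if and only if
\be
Q=\int^s\frac{C(\bar s)\,d\bar s}{a^3(\phi,\bar s)\,v(\phi,\bar s)},\qquad
K=v^2\,\partial Q,
\ee
where $C$ is an arbitrary smooth function. The twin is nontrivial whenever
$C\not\equiv0$.}
\medskip

Only $\delta\rho=\delta p=0$ was used, so the same formula applies when other
minimally coupled matter is present. These twins have $c_T=1$.

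For instance, the standard model with $V=0$ and $k=1$ has the solutions
$a^2=(s/\sqrt3)\,{\rm sech}(2\phi/\sqrt3)$ and $v=s/a^3$, with $s>0$. Here
$a^3v=s$, so $Q$ is any function of $s$ and $K=0$. Since
$X\,{\rm sech}^3(2\phi/\sqrt3)=3\sqrt3/(2s)$, the model
\be
{\cal L}=\frac14R+X-\zeta\,{\rm sech}^3\!\left(\frac{2\phi}{\sqrt3}\right)X\,\Box\phi,
\ee
with $\zeta$ constant, shares all these closed universes, from the big bang to
the big crunch. For $k=-1$ and $\phi>0$ one replaces ${\rm sech}$ by
${\rm csch}$.

We now show that a second parameter cannot be added, even in the full class
\eqref{horn}. Suppose that at each point of ${\cal R}$ there are four distinct
values of $H$ for which the reference solution is shared. Putting
$\kappa=2\rho/3-H^2$ in \eqref{E}, we obtain
\be
\cE=\left[(D-1)\ell_0+\tfrac23\rho\,\ell_2\right]
+H\left[D\ell_1+2\rho\,\ell_3\right]+H^2D\ell_2+H^3(D-1)\ell_3 .
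\ee
This cubic has four roots, so all its coefficients vanish. We integrate these
four conditions, starting from the last, together with \eqref{link}. After a
shift \eqref{shift}, the result is
\be
m_1=3\ell_3=3jv,\qquad\ell_2=-\tfrac32F,\qquad m_0=\tfrac32F+cv,\qquad
\ell_{1v}=-2j\rho,\qquad\ell_0=Fp+uv,
\ee
where $j$, $F$, $c$ and $u$ are functions of $\phi$ alone.

We insert these expressions in \eqref{P} and use the first two equations in
\eqref{ref}. The terms with $F$ add up to
$F(p+\frac32H^2+\dot H+\frac12\kappa)+F'vH=F'vH$. The terms with $\ell_1$,
$\ell_3$ and $m_1$ add up to
\be
-\tfrac13\dot\ell_1-(H^2+\kappa)\,\dot\ell_3-2\ell_3H(\dot H+H^2),
\ee
in which $\dot v$ cancels because $\ell_{1v}=-2j\rho$. We are left with
\be
\frac{\cP}{v}=u-\frac13\ell_{1\phi}-\frac23j'v\rho+\frac29c\rho
+\left[F'+\frac23j\,(\rho+3p)\right]H-\frac c3H^2 .
\ee
This polynomial also has four roots, so it vanishes identically. The $H^2$ term
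gives $c=0$. The $v$ derivative of the $H$ term gives $j(\rho_v+3p_v)=0$, so
$j=0$ by \eqref{stable}, and then $F'=0$. Now $\ell_1$ depends only on $\phi$,
and the remaining term gives $u=\ell_1'/3$. This pair is removed by
\eqref{shift}. The four functions $\ell_0,\ell_1,m_0,m_1$ are therefore those of
$F{\cal L}_{\rm ref}$, and Eq.~\eqref{div} completes the argument.

\medskip\noindent{\bf Result 4.} {\it Let the reference model obey
\eqref{stable}. If a model \eqref{horn} shares solutions with four distinct
values of $H$ at every point of ${\cal R}$, then on ${\cal R}$ it equals
$F{\cal L}_{\rm ref}$ plus a divergence, with $F$ constant. In particular, a twin
on an open set of data $(\phi,v,H)$ is locally trivial on the region that these
data cover, and there is no nontrivial complete twin for $k=1$ (where $\rho>0$)
or for $k=-1$.}
\medskip

The conclusion concerns the covariant Lagrange density. For $F\neq0$ the two
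models then have the same field equations for all configurations with $(\phi,X)$
in that region, homogeneous or not. It also follows that every nontrivial twin in
Results~1--3 is a different field theory, since it fails to admit some curved
solution of the reference model.

\section{Final comments}
\label{sec5}

We have determined how far two scalar field models with second-order equations
can agree in FRW cosmology, when one of them is a stable k-essence model. Earlier
twins share a selected solution. The twins found here share one-parameter
families, for any curvature, and no nontrivial twin shares an open two-parameter
family. In flat geometry one parameter is all there is. Complete twins therefore
exist, and we have listed all of them. In curved geometry an open set of
homogeneous solutions, however small, fixes the covariant theory on the field
range that it covers.

This reconciles Refs.~\cite{bd} and \cite{zfl}: curvature allows twins of
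particular solutions, and excludes twins of the general solution.

Results~1, 2 and 4 assume that a single scalar field is the only source. We have
not classified complete twins with several fields or with additional matter, nor
regular twins across the extrema of $V$. Stability was established only in the
domains stated in Secs.~\ref{turn} and \ref{sec3}.

\end{document}
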